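\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fock}{\mathsf{F}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}

\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection}{0.5em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
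\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{An exponential superfield for the toroidal superalgebra of $T^*E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of DeHority's theorem that a toroidal Lie superalgebra
acts by vertex operators on the equivariant cohomology of moduli spaces of
framed sheaves on $E\times\PP^1$, where $E$ is an elliptic curve. The generating
fields are the components of the exponential of one superfield. Its propagator
has square zero, so all the relations follow from one commutator. Framings of
higher rank are reduced to rank one by Fourier--Mukai transforms and duality.
\end{abstract}

\tableofcontents

\section{Overview}

Let $E$ be a complex elliptic curve. DeHority \cite{D1} attaches a Lie
superalgebra $\mf g_{T^*E}$ to the surface $X=T^*E=E\times\A^1$. It is spanned by
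central elements $\pmb c_s,\pmb c_t$ and by elements $w^{a,b}_\gamma$, for
$a,b\in\Z$ and $\gamma\in H^*(E)$, with bracket
\begin{equation}\label{eq:bracket}
[w^{a,b}_\gamma,w^{c,d}_\eta]=(bc-ad)\,w^{a+c,b+d}_{\gamma\star\eta}
+\delta_{a+c,0}\,\delta_{b+d,0}\,\langle\gamma,\eta\rangle\,(a\pmb c_s+b\pmb c_t).
\end{equation}
Here $\star$ is convolution and $\langle-,-\rangle$ is the Poincar\'e pairing. The
main theorem of \cite{D1} represents this algebra on the cohomology of moduli
spaces of framed sheaves. We give a direct proof for framings of every rank.

\subsection{Vertex operator realization}

Let $S=E\times\PP^1$ and $D_\infty=E\times\{\infty\}$. A torus $T$ acts by scaling
$\A^1$. Cohomology has rational coefficients, and $R=H_T^*(\pt)$. Fix a stable
bundle $\mc F$ on $E$ of coprime rank $r>0$ and degree $\deg\mc F$, and put
$v=[\mc F\boxtimes\mc O_{\PP^1}]$. We regard a class
$\xi\in K_{num}(E)=\Z[E]\oplus\Z[\pt]$ as a class on $S$ supported on a fibre of
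$S\to\PP^1$.

Let $M(v+\xi;\mc F)$ be the moduli space of Gieseker stable sheaves $\mc E$ of
class $v+\xi$ with a framing $\mc E|_{D_\infty}\simeq\mc F$. The polarization lies
in the Friedman chamber of this class. In that chamber every framed torsion-free
sheaf is stable, so these are also the spaces used in \cite{D2}. Set
\[
V_{T^*E,\mc F}=\bigoplus_{\xi\in K_{num}(E)}H_T^*\big(M(v+\xi;\mc F)\big).
\]
The existence statement below is the first theorem of \cite[\S1.1]{D1}.

\begin{thm}\label{thm:main}
The space $V_{T^*E,\mc F}$ carries the structure of a vertex operator superalgebra
over $R$ whose vertex operators induce a representation of $\mf g_{T^*E}$. The
generator $w^{a,b}_\gamma$ shifts $\xi$ by $a[E]+b[\pt]$, and
$(\pmb c_s,\pmb c_t)$ acts by $(-\deg\mc F,\,r)$. Over the fraction field of $R$
the representation is irreducible as a graded module.
\end{thm}

In \cite{D1} the even relations come from the representations of Billig
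\cite{Billig} and Chen--Li--Tan \cite{CLT}, with a Virasoro field of central charge
$-2$ as input. The odd relations are computed separately, and the result is then
transferred to a $\phi$-coordinated module. We replace these steps by one
calculation. The four Heisenberg fields are combined into a superfield $\Phi(z)$,
and the generators are the coefficients of
\[
\frac1a\,q^a\,\no{\exp\big(a\Phi(z)\big)},
\]
where $q$ is the lattice shift. For $a=0$ one takes $\Phi(z)$ itself. The exchange
factor of two such exponentials stops at its linear term, and that term gives
\eqref{eq:bracket}.

\subsection{Moduli of framed sheaves}

The proof in \cite{D1} is complete for $r=1$, where the moduli spaces are Hilbert
schemes $X^{[n]}$. For $r>1$ it depends on the sequel \cite{D2}, which deforms the
moduli spaces using Bridgeland stable objects on noncommutative surfaces. What
Theorem \ref{thm:main} needs is the following, which we prove directly in Section
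\ref{sec:higher}.

\begin{thm}\label{thm:betti}
Let $n=-\chi(\mc F,\xi)$. If $n<0$, then $M(v+\xi;\mc F)$ is empty. If $n\ge0$,
there is an isomorphism of graded $R$-modules
$H_T^*(M(v+\xi;\mc F))\simeq H_T^*(X^{[n]})$.
\end{thm}

For $r=1$ this isomorphism is the geometric one, and Section \ref{sec:higher} is
not needed. For $r>1$ it comes from an equality of Betti numbers and is not
canonical. We do not reprove the deformation equivalence of \cite{D2}.

\subsection{Earlier work}

The vertex algebra and the operators that we obtain are those of \cite{D1}. An
exponential superfield in the style of Heluani--Kac \cite{HK} is tried in
\cite[\S5.1]{D1}, where it reproduces the generators only up to correction terms.
These disappear when one even field is integrated and the other is differentiated,
as in \eqref{eq:fields} below.

Powers of a free boson are a well-known Poisson realization of $w_{1+\infty}$; see
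\cite[\S12.6]{GM}. For bosons labelled by the cohomology of a surface,
Li--Qin--Wang \cite{LQW} showed that the quantum corrections carry a factor of the
Euler class. Our calculation is an exponentiated form of their mechanism when the
Euler class is zero.

Section \ref{sec:higher} adapts ideas of Bridgeland and Yoshioka. Bridgeland
\cite{Br} compared moduli spaces on elliptic surfaces with Hilbert schemes by
relative Fourier--Mukai transforms. Yoshioka \cite{Y2} factored this comparison
into wall crossings and computed Hodge numbers of the unframed spaces. Counting
sheaves by their double duals is also his method \cite{Y0}. We use neither the
birationality theorem nor the Hodge number formula.

\section{The toroidal superalgebra}

\subsubsection*{Convolution.}
The algebra $\HH=(H^*(E),\star)$ is an exterior algebra. Its unit is $\pt$, and its
odd generators $\sigma_\pm$ are normalized by $\sigma_+\star\sigma_-=E$. Let
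$\tau:\HH\to\Q$ take the coefficient of $E$, so that
$\langle\gamma,\eta\rangle=\tau(\gamma\star\eta)$. From now on we omit $\star$ from
products. Tensor products and brackets are taken in the super sense.

The group $\SL(2,\Z)$ acts on $\mf g_{T^*E}$ by linear changes of the label $(a,b)$
in $w^{a,b}_\gamma$ and in $a\pmb c_s+b\pmb c_t$. The elements $w^{0,0}_\gamma$ are
central and occur in no bracket. They will act by zero.

\subsubsection*{The diagonal.}
In $\HH\otimes\HH$ write $\gamma$ for $\gamma\otimes1$ and $\gamma'$ for
$1\otimes\gamma$. Define the even element
\[
\Delta=(\sigma_+-\sigma_+')(\sigma_--\sigma_-').
\]
It annihilates both of its factors, and its coefficient of $\sigma'_+\sigma'_-$ is
$1$. Since the $\sigma_\pm$ generate $\HH$, it follows that
\begin{equation}\label{eq:diag}
\Delta^2=0,\qquad \Delta\gamma'=\Delta\gamma,\qquad
(\tau\otimes\tau)(\Delta\gamma)=\tau(\gamma)\qquad(\gamma\in\HH).
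\end{equation}

\section{Vertex operators}\label{sec:vertex}

\subsection{Free fields}

\subsubsection{The vertex algebra.}
Let $\Fock=\bigoplus_{n\ge0}\Fock_n$ be the Fock module of the relations
\[
[\alpha_k(\gamma),\alpha_l(\eta)]=k\,\delta_{k+l,0}\,\langle\gamma,\eta\rangle .
\]
It is freely generated from the vacuum by the $\alpha_{-k}(\gamma)$ with $k>0$,
which have degree $k$. Put $V=\Fock\otimes\Q[q^{\pm1}]$, and let $\alpha_0(\gamma)$
act on $q^m\Fock$ by $m\langle\gamma,E\rangle$.

The standard free field constructions \cite{Kac} make $V$ a vertex operator
superalgebra. Namely, tensor the lattice vertex algebra of the hyperbolic lattice
$\Z E\oplus\Z\pt$ with the symplectic fermions of $H^1(E)$. Then $V$ is the
subalgebra supported on the sublattice $\Z E$, with $q=e^E$. Writing
$\alpha(\gamma,z)=\sum_k\alpha_k(\gamma)z^{-k-1}$, its vertex operators are
\begin{equation}\label{eq:Y}
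Y\Big(\prod_i\alpha_{-k_i}(\gamma_i)\,q^a,z\Big)
=\no{\prod_i\frac{\partial_z^{k_i-1}\alpha(\gamma_i,z)}{(k_i-1)!}\;\Gamma_a(z)},
\qquad \Gamma_a(z)=q^a\,\no{e^{a\phi(z)}},
\end{equation}
with $\phi$ as in \eqref{eq:fields}. The conformal vector
$\alpha_{-1}(\pt)\alpha_{-1}(E)+\alpha_{-1}(\sigma_-)\alpha_{-1}(\sigma_+)$ has
central charge $0$, and $L_0=n$ on $q^m\Fock_n$. As in \cite{D1}, it is the
bigraded pieces $q^m\Fock_n$ that are finite dimensional.

\subsubsection{The superfield.}
With all sums over $k\neq0$, define
\begin{equation}\label{eq:fields}
\phi(z)=-\sum\frac{\alpha_k(E)}{k}z^{-k},\qquad
\psi_\pm(z)=\sum\alpha_k(\sigma_\pm)z^{-k},\qquad
\pi(z)=\sum k\,\alpha_k(\pt)z^{-k},
\end{equation}
and combine these into a series with even coefficients in $\HH\otimes\End V$:
\[
\Phi(z)=\sum\Phi_kz^{-k}
=\phi(z)+\sigma_-\psi_+(z)-\sigma_+\psi_-(z)+\sigma_+\sigma_-\pi(z).
\]
Its coefficients commute with $q$. In $\HH\otimes\HH\otimes\End V$, a prime will
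indicate that the second copy of $\HH$ is used. The factors $-1/k$ and $k$ in
\eqref{eq:fields} cancel in the Heisenberg relations, which become
\begin{equation}\label{eq:prop}
[\Phi_k,\Phi'_l]=k\,\delta_{k+l,0}\,
(\sigma_+\sigma_-+\sigma'_+\sigma'_-+\sigma_-\sigma'_+-\sigma_+\sigma'_-)
=k\,\delta_{k+l,0}\,\Delta.
\end{equation}

Let $\Phi_<$ and $\Phi_>$ be the parts of $\Phi$ with $k<0$ and $k>0$. Set
\[
G_a(z)=q^ae^{a\Phi_<(z)}e^{a\Phi_>(z)},\qquad
W_a(z)=\sum_bW_{a,b}z^{-b}=
\begin{cases}G_a(z)/a,&a\ne0,\\ \Phi(z),&a=0.\end{cases}
\]
These are well defined because $\Phi_>$ lowers degree. With $D_z=z\partial_z$, we
have for every $a\in\Z$
\begin{equation}\label{eq:GW}
G_a=aW_a+\delta_{a,0},\qquad D_zW_a=\no{(D_z\Phi)\,G_a}.
\end{equation}

\subsection{The commutation relations}

\begin{prop}\label{prop:rep}
The operators $w^{a,b}_\gamma=\tau(\gamma W_{a,b})\in\End V$ satisfy
\eqref{eq:bracket} with $\pmb c_s=0$ and $\pmb c_t=1$.
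\end{prop}

\begin{proof}
Let $P(x)=\sum_{k>0}kx^k$. By \eqref{eq:prop},
$[\Phi_>(z),\Phi'_<(w)]=\Delta P(w/z)$, which is central. Since $\Delta^2=0$,
\[
G_a(z)G'_c(w)=e^{ac\Delta P(w/z)}\,\no{G_a(z)G'_c(w)}
=\big(1+ac\,\Delta P(w/z)\big)\no{G_a(z)G'_c(w)}.
\]
The opposite product is given by the same formula with $P(z/w)$. Subtract and
divide by $ac$. By \eqref{eq:diag}, the prime can be dropped in the presence of
$\Delta$, so
\begin{equation}\label{eq:comm}
[W_a(z),W'_c(w)]=\Delta\sum_{k\in\Z}k\,(w/z)^k\,N(z,w),\qquad
N(z,w)=\no{G_a(z)G_c(w)}.
\end{equation}
If $a=0$ or $c=0$, then \eqref{eq:comm} follows directly from \eqref{eq:prop}.

Write $N=\sum N_{ij}z^{-i}w^{-j}$. On a given vector, $N_{ij}$ vanishes when $i$ or
$j$ is large, so the sums below are finite. The coefficient of $z^{-b}w^{-d}$ on the
right of \eqref{eq:comm} is $\Delta\sum_{i+j=b+d}(b-i)N_{ij}$. By \eqref{eq:GW},
\[
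N(z,z)=(a+c)W_{a+c}(z)+\delta_{a+c,0},\qquad (D_zN)(z,z)=a\,D_zW_{a+c}(z).
\]
The first identity computes $\sum N_{ij}$ and the second computes $\sum iN_{ij}$.
Since $b(a+c)-a(b+d)=bc-ad$, we obtain
\[
[W_{a,b},W'_{c,d}]
=\Delta\big((bc-ad)\,W_{a+c,b+d}+b\,\delta_{a+c,0}\,\delta_{b+d,0}\big).
\]
Multiply on the left by $\gamma\eta'$ and apply $\tau\otimes\tau$. The $W$'s and
$\tau$ are even, so the left side becomes $[w^{a,b}_\gamma,w^{c,d}_\eta]$. By
\eqref{eq:diag}, the right side becomes that of \eqref{eq:bracket}.
\end{proof}

\begin{prop}\label{prop:induced}
This representation is induced by vertex operators of $V$, and it is irreducible as
a graded module over any field of characteristic zero.
\end{prop}

\begin{proof}
Let $\Upsilon_a(\gamma,z)=\sum_bw^{a,b}_\gamma z^{-b}$. Expand the exponential in
the nilpotent elements $\sigma_\pm$, and use
$\frac12(\sigma_-\psi_+-\sigma_+\psi_-)^2=\sigma_+\sigma_-\psi_-\psi_+$ under normal
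ordering. This gives
\[
\Upsilon_a(E,z)=\tfrac1a\Gamma_a,\qquad
\Upsilon_a(\sigma_\pm,z)=\no{\psi_\pm\Gamma_a},\qquad
\Upsilon_a(\pt,z)=\no{(\pi+a\psi_-\psi_+)\Gamma_a},
\]
except that $\Upsilon_0(E,z)=\phi(z)$. Now $\psi_\pm=z\alpha(\sigma_\pm,z)$ and
$\pi=-z\alpha(\pt,z)-z^2\partial_z\alpha(\pt,z)$. By \eqref{eq:Y}, the three fields
are therefore $Y(z^{L_0}u,z)$, where $u$ is respectively
\begin{equation}\label{eq:states}
\tfrac1aq^a,\qquad \alpha_{-1}(\sigma_\pm)q^a,\qquad
\big(a\,\alpha_{-1}(\sigma_-)\alpha_{-1}(\sigma_+)-\alpha_{-2}(\pt)
-\alpha_{-1}(\pt)\big)q^a.
\end{equation}
The remaining generators $w^{0,b}_E=-\alpha_b(E)/b$ are multiples of the modes of
$\alpha(E,z)$.

For $k\ne0$, the operators $w^{0,k}_\gamma$ span the same space as the
$\alpha_k(\gamma)$. Hence a nonzero graded submodule contains $q^m\Fock$ for some
$m$. Since $w^{a,0}_Eq^m=q^{m+a}/a$ for $a\neq0$, it contains $q^m\Fock$ for every
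$m$.
\end{proof}

\begin{rmk}
The grading is needed for irreducibility, because multiplication by $q$ commutes
with $\mf g_{T^*E}$.
\end{rmk}

\begin{rmk}
The operators for $\gamma=\pt$ in \cite[\S4.2]{D1} are defined by applying Zhu's
change of coordinates to the state
\[
\big(aL_{-2}-L_{-1}\alpha_{-1}(\pt)-a^2\alpha_{-2}(E)\big)q^a
=\big(a\,\alpha_{-1}(\sigma_-)\alpha_{-1}(\sigma_+)-\alpha_{-2}(\pt)\big)q^a.
\]
This change subtracts $\alpha_{-1}(\pt)q^a$ and so gives the last state in
\eqref{eq:states}. The two constructions thus agree. The expanded formula printed
in \cite{D1} has a further term $aD_z\Gamma_a$, which this computation does not
produce. We do not use the comparison.
\end{rmk}

\subsection{The action on cohomology}

The theorem of Nakajima and Grojnowski \cite{Nak,Gro}, in its equivariant form,
says that the monomials in the creation operators labelled by a basis of
$H^*(X)=H^*(E)$ give an $R$-basis of $\bigoplus_nH_T^*(X^{[n]})$. In other words,
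\begin{equation}\label{eq:nak}
H_T^*(X^{[n]})\simeq R\otimes\Fock_n .
\end{equation}
If $r=1$, the framed sheaves are the sheaves $I_Z\otimes(\mc F\boxtimes\mc O(m))$
with $Z\subset X$ finite. The moduli space is then $X^{[n]}$, and Theorem
\ref{thm:betti} is immediate.

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:betti}]
The Euler form on $E$ is $\chi(A,B)=\rk A\deg B-\deg A\rk B$. Choose
$g\in K_{num}(E)$ with $\chi(\mc F,g)=1$, taking $g=[\pt]$ if $r=1$. Every class is
uniquely of the form $\xi=m[\mc F]-ng$, and then $n=-\chi(\mc F,\xi)$. Theorem
\ref{thm:betti} and \eqref{eq:nak} identify the summand of $V_{T^*E,\mc F}$ indexed
by $\xi$ with $R\otimes q^m\Fock_n$, preserving parity. Thus
$V_{T^*E,\mc F}\simeq R\otimes V$, and Propositions \ref{prop:rep} and
\ref{prop:induced} apply.

The operator with label $(a,b)$ shifts $\xi$ by $a[\mc F]+bg$. Use the action of
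$\SL(2,\Z)$ to relabel the generators in the basis $[E],[\pt]$. The central element
$a\pmb c_s+b\pmb c_t$ then acts by $\chi(\mc F,a[E]+b[\pt])=rb-a\deg\mc F$.
\end{proof}

\section{Higher rank}\label{sec:higher}

It remains to prove Theorem \ref{thm:betti} for $r>1$. We show that the moduli
space has pure cohomology, and that its class in the Grothendieck ring of varieties
is that of $X^{[n]}$. For $\mc E\in D^b(S)$ we write $\mc E_t$ for the derived
restriction to $E\times\{t\}$.

\subsection{Recollections}

\subsubsection{Sheaves on an elliptic curve.}\label{sss:curve}
We use the following results of Atiyah and Mukai; see \cite[Ch.~14]{Pol}. Every
object of $D^b(E)$ is a direct sum of indecomposables. Each indecomposable is a
shift of a semistable sheaf, where torsion sheaves count as semistable. A semistable
bundle of primitive class is stable, and is determined by its rank and determinant.

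The \emph{phase} of a semistable sheaf $A$ is
$\frac1\pi\arg(-\deg A+\sqrt{-1}\rk A)\in(0,1]$, and the shift $[1]$ adds $1$ to it.
The phases of an object are those of its indecomposable summands. An object is a
sheaf exactly when its phases lie in $(0,1]$. The derived dual $(-)^\vee$ sends the
phase $\theta$ to $1-\theta$. For each phase $\theta$ that occurs, there is a
Fourier--Mukai autoequivalence $\Psi_\theta$ which preserves the order of phases and
sends $\theta$ to $0$. We take $\Psi_0=\mathrm{id}$.

\subsubsection{The moduli spaces.}
Consider a class on $S$ whose rank and fibre degree are coprime. In its Friedman
chamber, a torsion-free sheaf is semistable if and only if it is stable, and this
holds if and only if its general fibre is stable \cite[Prop.~7.1]{Br}. The moduli
space is projective and has a universal sheaf \cite{Y1}, \cite[\S4.6]{HL}.

For the class $v+\xi$, let $\overline M$ be the subspace of sheaves with determinant
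$\det\mc F\boxtimes\mc O(k)$, where $k$ is fixed by the class. The general fibre of
any $\mc E\in\overline M$ is isomorphic to $\mc F$. Stability gives
$\Ext^2(\mc E,\mc E)=\Hom(\mc E,\mc E(-2D_\infty))^\vee=0$. Since $\chi(\mc O_S)=0$,
the space $\overline M$ is smooth of pure dimension \cite[\S4.5]{HL}
\begin{equation}\label{eq:dim}
-\chi(\mc E,\mc E)=-2\chi(\mc F,\xi)=2n.
\end{equation}

Both $\mc E$ and $\mc F$ are simple, so a framing is unique up to an automorphism of
$\mc E$. Thus $M(v+\xi;\mc F)$ is the open subset of $\overline M$ on which
$\mc E_\infty$ is stable. By openness of stability, it contains every torsion-free
sheaf of class $v+\xi$ with $\mc E_\infty\simeq\mc F$. Twisting by
$\mc O_{\PP^1}(1)$ adds the primitive class $[\mc F]$ to $\xi$. The space therefore
depends only on $n$ and $\mc F$, and we denote it by $M_n(\mc F)$.

\subsection{The unstable fibres}

\begin{prop}\label{prop:bound}
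Suppose that $M=M_n(\mc F)$ is nonempty. Then $n\ge0$, and the following hold.
\begin{enumerate}
\item[1)] For $\mc E\in M$, every direct summand $A$ of a fibre $\mc E_t$ satisfies
$|\chi(\mc F,A)|\le n$.
\item[2)] We have $H_T^*(M)\simeq R\otimes H^*(M)$. The Betti numbers of $M$ are
determined by $n$ and the class $[M]$ in the Grothendieck ring of varieties.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a stable bundle $\mc G\not\simeq\mc F$ on $E$ of the same rank and degree as
$\mc F$, so that $R\Hom(\mc G,\mc F)=0$. By cohomology and base change, there is a
map $\kappa:K^0\to K^1$ of vector bundles of equal rank on
$\overline M\times\PP^1$ whose kernel and cokernel at $(\mc E,t)$ are
$\Hom(\mc G,\mc E_t)$ and $\Ext^1(\mc G,\mc E_t)$. For fixed $\mc E$, the map
$\kappa$ is invertible at general $t$. So $\det\kappa$ cuts out a divisor $h(\mc E)$
on $\PP^1$, of degree $-\chi(\mc G\boxtimes\mc O,\mc E)=n$. In particular $n\geq0$.

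The corank of $\kappa$ at $t$ is at most the multiplicity of $t$ in $h(\mc E)$.
Hence $\Hom(\mc G,A)$ and $\Ext^1(\mc G,A)$ both have dimension at most $n$, which
proves 1).

If $t\notin h(\mc E)$, every summand $A$ of $\mc E_t$ has $\chi(\mc F,A)=0$. As
$[\mc F]$ is primitive, $\mc E_t$ is then indecomposable, and so stable. Therefore
$M$ is the preimage of $\Sym^n\A^1$ under the $T$-equivariant morphism
$h:\overline M\to\Sym^n\PP^1$. In particular $M$ is proper over $\Sym^n\A^1$, which
$T$ contracts to the origin. It follows that $H^*(M)=H^*(h^{-1}(0))$.

The group $H^i(M)$ thus has weights $\ge i$ because $M$ is smooth, and weights
$\le i$ because $h^{-1}(0)$ is proper \cite{Del}. This is the usual purity argument
for semiprojective varieties \cite{HRV}. Purity forces the Leray spectral sequence
for $H_T^*(M)$ to degenerate. It also shows, by Poincar\'e duality in dimension
$2n$, that the weight polynomial of $[M]$ determines the Betti numbers.
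\end{proof}

\subsection{Duality and Fourier--Mukai transforms}

\begin{prop}\label{prop:dual}
We have $[M_n(\mc F)]=[M_n(\mc F^\vee)]$.
\end{prop}

\begin{proof}
Let $N_k(\mc F)\subset M_k(\mc F)$ be the open locus of vector bundles, and let
$\mc V$ be the universal bundle restricted to $N_k(\mc F)\times X$. A framed sheaf
$\mc E$ is the kernel of a finite length quotient of the simple framed bundle
$\mc E^{\vee\vee}$. This quotient is unique and is supported in $X$. A quotient of
length $\ell$ raises $n$ by $r\ell$. Taking kernels therefore gives a bijective
morphism from a union of relative Quot schemes,
\[
\bigsqcup_{k+r\ell=n}\Quot^\ell\big(\mc V/N_k(\mc F)\big)\longrightarrow M_n(\mc F).
\]
A vector bundle on a quasiprojective variety is trivial near any finite set of
points. So the term indexed by $(k,\ell)$ is isomorphic to
$N_k(\mc F)\times\Quot^\ell(\mc O_X^{\oplus r})$, Zariski locally over
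$N_k(\mc F)\times\Sym^\ell X$. Hence
\[
[M_n(\mc F)]=\sum_{k+r\ell=n}[N_k(\mc F)]\,[\Quot^\ell(\mc O_X^{\oplus r})].
\]
By \eqref{eq:dim}, dualizing bundles gives $N_k(\mc F)\simeq N_k(\mc F^\vee)$.
\end{proof}

Fix $n\geq0$, and let $\varphi\in(0,1)$ be the phase of $\mc F$. For a phase
$\theta\in(\varphi-1,\varphi)$, let $g_\theta$ be the primitive class of that phase.
The object $\mc F_\theta=\Psi_\theta\mc F$ is a stable bundle of rank
$|\chi(\mc F,g_\theta)|$. Call $\theta$ a \emph{wall} if this rank is at most
$\max(n,r)$. The corresponding classes $g_\theta$ lie on finitely many lines
parallel to $[\mc F]$. So only finitely many walls lie between any two given ones.

\begin{prop}\label{prop:chamber}
If $\theta<\theta'$ are consecutive walls, then
$M_n(\mc F_\theta)\simeq M_n(\mc F_{\theta'}^\vee)$.
\end{prop}

\begin{proof}
For a smooth variety $B$, the functors $\Psi_\theta$, $\Psi_{\theta'}$ and
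$(-)^\vee$ act on $D^b(E\times B)$ and commute with restriction to fibres. For
$B=\PP^1$ they preserve $n$, by \eqref{eq:dim}. A complex whose fibres are all
sheaves is a sheaf flat over $B$ \cite[Lemma~3.31]{Huy}. If $B=\PP^1$ and the fibre
at $\infty$ is locally free, such a sheaf is torsion-free.

Consider complexes $\mc E\in D^b(S)$ of class $v+\xi$ with
$\mc E_\infty\simeq\mc F$, where $-\chi(\mc F,\xi)=n$. By \S\ref{sss:curve} and the
previous paragraph:
\begin{itemize}
\item $\mc E\mapsto\Psi_\theta\mc E$ identifies those whose fibres have all phases
in $(\theta,\theta+1]$ with the points of $M_n(\mc F_\theta)$;
\item $\mc E\mapsto(\Psi_{\theta'}\mc E)^\vee$ identifies those whose fibres have
all phases in $[\theta',\theta'+1)$ with the points of $M_n(\mc F^\vee_{\theta'})$.
\end{itemize}
The two intervals differ by $(\theta,\theta')\cup(\theta+1,\theta'+1)$. Since there
is no wall in $(\theta,\theta')$, an indecomposable object $A$ with phase in this
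set has $|\chi(\mc F,A)|>n$. Our functors preserve $|\chi|$, so Proposition
\ref{prop:bound} excludes such a summand in both cases. The two sets of complexes
are therefore equal.

Applying the composite functor and its inverse to the universal sheaves gives flat
families. These define mutually inverse morphisms between the two moduli spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The case $n<0$ is contained in Proposition \ref{prop:bound}. Let $n\ge0$. For
consecutive walls $\theta<\theta'$, Propositions \ref{prop:chamber} and
\ref{prop:dual} give
\[
[M_n(\mc F_\theta)]=[M_n(\mc F_{\theta'}^\vee)]=[M_n(\mc F_{\theta'})].
\]
So this class is the same for all walls. The phase $0$ is a wall, with
$\mc F_0=\mc F$. Because $[\mc F]$ is primitive, there is also a wall at which
$\mc F_\theta$ has rank one, and there $M_n(\mc F_\theta)=X^{[n]}$. Thus
$[M_n(\mc F)]=[X^{[n]}]$. Part 2) of Proposition \ref{prop:bound}, applied to both
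spaces, finishes the proof.
\end{proof}

\end{document}
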